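\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Dt}{\mathbf{\Delta}^1_2}
\newcommand{\St}{\mathbf{\Sigma}^1_2}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\La}{\mathbf{L}[a]}
\newcommand{\omom}{\omega^\omega}
\newcommand{\omlom}{\omega^{<\omega}}
\newcommand{\res}{{\upharpoonright}}

\title{Short proofs of the {\sc Solovay}--type characterizations\\
for {\sc Hechler}, {\sc Laver} and {\sc Miller} forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self--contained proofs of the theorems of {\sc Brendle} and
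{\sc L\"owe} that characterize $\Dt$-- and $\St$--measurability for
{\sc Hechler}, {\sc Laver} and {\sc Miller} forcing. In the {\sc Hechler} case,
a zero--one law and the countability of closed sets of strong measure zero
replace all the special combinatorics of the forcing.
\end{abstract}

\section{Introduction}

Each of the classical forcing notions that add a real has its own class of
measurable sets. For {\sc Cohen} forcing these are the sets with the
{\sc Baire} property, and for {\sc Hechler} forcing they are the sets with the
{\sc Baire} property in the dominating topology. Whether all sets at the second
projective level are measurable depends on how far the universe is from
$\mathbf{L}$. By work of {\sc Solovay}, all $\St$--sets have the {\sc Baire}
property iff the {\sc Cohen} reals over each $\La$ are comeager
(see \cite{BJ95}). {\sc Judah} and {\sc Shelah} \cite{JS89} showed that for
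$\Dt$--sets the right condition is that such reals exist.

{\sc Brendle} and {\sc L\"owe} \cite{BL99} found the corresponding statements
for other forcings. Their main result concerns the dominating topology and has
two parts. All $\Dt$--sets have the {\sc Baire} property in this topology iff
there is a {\sc Hechler} real over each $\La$, iff all $\St$--sets have the
ordinary {\sc Baire} property (Theorem \ref{HD} below). All $\St$--sets have it
iff $\aleph_1^{\La}<\aleph_1$ for every real $a$ (Theorem \ref{HS}). They also
showed that for {\sc Laver} and {\sc Miller} forcing the two levels coincide,
and correspond to the existence of dominating and of unbounded reals,
respectively (Theorems \ref{Lav} and \ref{Mil}). We prove all four theorems,
citing only textbook facts.

In \cite{BL99}, the first {\sc Hechler} theorem is reached through transfer
theorems to {\sc Cohen} and {\sc Laver} forcing, the structure theorem for
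dominating analytic sets of \cite{BHS95}, and a partition of the reals along a
scale. Its first equivalence also falls under the later general theory of
{\sc Ikegami} \cite{Ike10} (see also \cite{Kho12}), which works with
uniformization, properness and $\mathbf{\Sigma}^1_3$--absoluteness. The second
{\sc Hechler} theorem rests on a result of {\sc {\L}ab\k{e}dzki} and
{\sc Repick\'y} \cite[Theorem 6.2]{LR95} about almost disjoint families, which
comes from the rank analysis of {\sc Hechler} forcing in \cite{BJS92}. That
method has since been carried over to other forcings \cite{BL11,Ban24}.

Two observations make these tools unnecessary. First, if the reals are covered
by small {\it invariant} sets coded in $\La$, then the least code of a set
containing $x$ is an invariant function of $x$. Measurability forces this
function to be constant on a large set, which is absurd. For {\sc Hechler}
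forcing, invariance refers to finite changes, and this is the classical use of a
zero--one law. For {\sc Laver} forcing, it refers to the interlacing of branches.
Second, the case of the {\sc {\L}ab\k{e}dzki}--{\sc Repick\'y} theorem that is
needed reduces to the fact that a closed set of strong measure zero is countable
(Lemma \ref{cover}). We have not seen this reduction elsewhere. For {\sc Miller}
forcing we keep the partition of \cite{BL99}, but replace its tree constructions
by the iteration of a single function. The remaining steps are known arguments.
We include them for completeness and credit them where they occur.

Section \ref{defs} fixes notation, and section \ref{general} contains what is
common to several forcings. Sections \ref{laver}, \ref{hechler} and \ref{miller}
treat {\sc Laver}, {\sc Hechler} and {\sc Miller} forcing and are independent of
one another. The {\sc Hechler} theorems need only \ref{least}--\ref{ccc} from
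section \ref{general}. Section \ref{summary} is an overview.

\section{Definitions and notation}\label{defs}

We consider two topological forcings, whose conditions we identify with subsets
of $\omom$ ordered by inclusion.
\begin{enumerate}
\item {\sc Cohen} forcing $\CC$ consists of the sets
$[s]=\{x\in\omom: s\subseteq x\}$ for $s\in\omlom$.
\item {\sc Hechler} forcing $\DD$ consists of the sets
\[ [s,f]=\{x\in[s]: x(n)\geq f(n)\text{ for all }n\geq|s|\} \]
for $s\in\omlom$ and $f\in\omom$.
\end{enumerate}
We call $s$ the {\it stem}. The conditions of $\CC$ are a base for the standard
topology, and those of $\DD$ for the {\it dominating topology}. All conditions
are closed in the standard topology, so a decreasing sequence of conditions with
growing stems has a common point, the union of the stems. Thus both spaces are
{\sc Baire} spaces, and both are c.c.c. For $\PP\in\{\CC,\DD\}$, a set is
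{\it $\PP$--measurable} if it has the {\sc Baire} property in the topology of
$\PP$. Equivalently, every condition contains one in which the set is meager or
comeager.

A real is {\it $\PP$--generic} over a transitive model $M$ if it lies in
$\bigcup\mathcal A$ for every maximal antichain $\mathcal A\in M$. Being a code
for a maximal antichain is $\Pi^1_1$, hence absolute, so these unions are dense
open. If $M$ has only countably many reals, the generic reals over $M$ are
therefore comeager. Finite changes preserve genericity.

We also consider two tree forcings, again ordered by inclusion.
\begin{enumerate}
\setcounter{enumi}{2}
\item {\sc Laver} forcing $\LL$ consists of the trees $T\subseteq\omlom$ with a
stem such that all nodes extending the stem have infinitely many immediate
successors.
\item {\sc Miller} forcing $\MM$ consists of the {\it superperfect} trees: each
node extends to a splitting node, and each splitting node has infinitely many
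immediate successors.
\end{enumerate}
Let $[T]$ be the set of branches of $T$. For $\PP\in\{\LL,\MM\}$, a set $A$ is
{\it $\PP$--measurable} if every $T\in\PP$ has a subtree $T'\in\PP$ with
$[T']\subseteq A$ or $[T']\cap A=\emptyset$. In all four cases, $\Gamma(\PP)$
says that all sets in the pointclass $\Gamma$ are $\PP$--measurable.

We write $f\leq^* g$ if $f(n)\leq g(n)$ for almost all $n$. A real $d$ is
{\it dominating} over $M$ if $f\leq^* d$ for all $f\in\omom\cap M$, and
{\it unbounded} over $M$ if $d\leq^* f$ for no such $f$. {\sc Hechler} reals are
dominating and {\sc Cohen} reals are unbounded. The set $n^n$ consists of the
sequences of length $n$ with values below $n$.

The canonical well--ordering $<_a$ of the reals of $\La$ is $\Sigma^1_2(a)$--good.
That is, the relation ``$c\in\La$ and $z$ enumerates $\{c':c'\leq_a c\}$'' is
$\Sigma^1_2(a)$. For this, for {\sc Shoenfield} trees and for absoluteness, see
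\cite{Jech}.

\section{General results}\label{general}

\begin{lem}\label{least}
Let $\langle N_c:c\in2^\omega\rangle$ be subsets of $\omom$ such that the
relation $x\in N_c$ is $\Dt$, and put $N=\bigcup\{N_c:c\in 2^\omega\cap\La\}$.
For $x\in N$ let $c(x)$ be the $<_a$--least $c$ with $x\in N_c$. Then the sets
\[ E_{n,i}=\{x\in N: c(x)(n)=i\}\qquad(n\in\omega,\ i<2) \]
are $\St$. If $N=\omom$, they are $\Dt$.
\end{lem}

\begin{proof}
We have $c(x)=c$ iff $c\in\La$, $x\in N_c$, and there is an enumeration of
$\{c':c'\leq_a c\}$ each of whose terms $c'$ satisfies $c'=c$ or
$x\notin N_{c'}$. This is $\St$. If $N=\omom$, then $E_{n,0}$ and $E_{n,1}$ are
complementary.
\end{proof}

A {\it tail set} is a set of reals closed under finite changes. For $\DD$, the
next lemma is essentially \cite[Lemma 5.10]{BL99}.

\begin{lem}\label{zeroone}
For $\PP\in\{\CC,\DD\}$, every $\PP$--measurable tail set is meager or comeager.
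\end{lem}

\begin{proof}
Otherwise the set is comeager in a condition $p$ and meager in a condition $q$.
Shrink $p$ and $q$ so that their stems have the same length and, for $\DD$,
their functions are equal. Replacing one stem by the other is a homeomorphism
from $p$ onto $q$ that preserves the set, a contradiction.
\end{proof}

\begin{thm}\label{ccc}
Let $\PP\in\{\CC,\DD\}$.
\begin{enumerate}
\item $\Dt(\PP)$ iff for every $a$ there is a $\PP$--generic real over $\La$.
\item $\St(\PP)$ iff for every $a$ the $\PP$--generic reals over $\La$ are
comeager in the topology of $\PP$.
\end{enumerate}
\end{thm}

\begin{proof}
``$\Rightarrow$'': If $c$ codes a maximal antichain $\mathcal A$, let $N_c$ be
the set of reals that have a finite modification outside $\bigcup\mathcal A$.
Otherwise let $N_c=\emptyset$. Each $N_c$ is a meager tail set, and the relation
$x\in N_c$ is $\Pi^1_1$. In the notation of Lemma \ref{least}, $N$ is the set of
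reals not generic over $\La$, and $N$ and all $E_{n,i}$ are tail sets.

Suppose that $\Dt(\PP)$ holds and $N=\omom$, or that $\St(\PP)$ holds and $N$ is
not meager. In either case, by \ref{least} and \ref{zeroone}, $N$ is comeager
and each $E_{n,i}$ is meager or comeager. Choose $c^*\in2^\omega$ such that
$E_{n,c^*(n)}$ is comeager for every $n$. Then $c(x)=c^*$ for comeager many $x$.
All these $x$ lie in the meager set $N_{c^*}$, a contradiction.

``$\Leftarrow$'': This is the argument of \cite{Sol70} and \cite{JS89}. Let
$A=\{x:\varphi(x,a)\}$ with $\varphi$ a $\Sigma^1_2$ formula, and let $p\in\La$
be a condition. We claim:
\begin{quote}
If some $x\in A\cap p$ is generic over $\La$, then $A$ is comeager in some
condition $q\subseteq p$.
\end{quote}
By {\sc Shoenfield} absoluteness $\La[x]\models\varphi(x,a)$, so some
$q\subseteq p$ forces $\varphi(\dot x,a)$ over $\La$. By reflection, $q$ forces
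this over a countable transitive model $M$ of a large finite part of ZFC.
Comeager many $y\in q$ are generic over $M$. Each of them satisfies
$\varphi(y,a)$ in $M[y]$, and hence in $\mathbf V$. This proves the claim.

For (i), given a $\Dt$--set $A$ and a condition $p$, choose $a$ such that
$p\in\La$ and both $A$ and its complement are $\Sigma^1_2(a)$. Some finite
modification of a generic real over $\La$ lies in $p$, so the claim applies to
$A$ or to its complement. For (ii), choose $a$ such that $p\in\La$ and $A$ is
$\Sigma^1_2(a)$. Either the claim applies, or $A\cap p$ contains no generic real
over $\La$ and is meager.
\end{proof}

For the tree forcings, measurability is obtained from an unfolded game. The
{\sc Miller} case is due to {\sc Kechris} \cite{Kec77}. The {\sc Laver} case
unfolds the game of \cite{GRSS95}; compare also \cite{Mil12}. One proof serves
for both.

\begin{prop}\label{game}
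If there is a dominating real over every $\La$, then $\St(\LL)$ holds. If there
is an unbounded real over every $\La$, then $\St(\MM)$ holds.
\end{prop}

\begin{proof}
Let $\PP$ be $\LL$ or $\MM$. The splitting nodes of any $T\in\PP$ give a
homeomorphism $\omom\to[T]$ that carries branch sets of conditions to branch
sets of conditions. So it suffices to find, for a nonempty $\Sigma^1_2(a)$--set
$A$, one $T\in\PP$ with $[T]\subseteq A$ or $[T]\cap A=\emptyset$. Let
$S\in\La$ be a tree on $\omega\times\omega_1$ that projects to $A$.

Player II builds a real $x$ and a sequence $y$ of ordinals. She opens with an
initial segment $s$ of $x$. In round $n\geq|s|$, player I names $k_n\in\omega$.
Then II plays $x(n)$ and may append one ordinal to $y$, keeping
$(x\res|y|,y)\in S$. In {\it binding} rounds she must play $x(n)>k_n$. For $\LL$
all rounds are binding. For $\MM$ the binding rounds are the first round and
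those that directly follow the appending of an ordinal. II wins iff $y$ is
infinite.

Games on any set with $G_\delta$ payoff are determined (see
\cite[\S20]{Kec95}), so in $\La$ one player has a winning strategy. It also wins
in $\mathbf V$, because well--foundedness is absolute. Indeed, a play defeating
it amounts to an infinite chain of positions consistent with it, along which $y$
grows (for a strategy of I) or stays fixed (for a strategy of II).

Suppose II wins. In binding rounds her strategy has infinitely many possible
answers $x(n)$; for each, keep one move $k_n$ that produces it. In other rounds
let $k_n=0$. The resulting sequences form a tree $T\in\PP$ with
$[T]\subseteq A$.

Suppose I wins by $\sigma\in\La$. For $u\in\omega_1^{<\omega}$ and $t\in\omlom$,
only finitely many positions consistent with $\sigma$ have $t$ and $u$ as the
sequences built so far. Let $f_u(t)$ be the largest move of $\sigma$ at such a
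position, or $0$ if there is none. Then $f_u\in\La$. Say that $x$ {\it beats}
$f:\omlom\to\omega$ if $x(n)>f(x\res n)$ for almost all $n$ (for $\LL$), or for
infinitely many $n$ (for $\MM$).

No $x\in A$ beats all $f\in\La$. Otherwise take $y$ with $(x,y)\in[S]$, and
choose $n_0<n_1<\dots$ such that $x(n)>f_{y\res m}(x\res n)$ for all $n\geq n_m$
(for $\LL$), or for $n=n_m$ (for $\MM$). Then II defeats $\sigma$ by opening
with $x\res n_0$, playing $x$, and appending $y(m)$ in round $n_{m+1}-1$.

It remains to find $T\in\PP$ whose branches beat all $f\in\La$. For $\LL$, take
$d:\omlom\to\omega$ dominating over $\La$, and let $T$ consist of the $t$ with
$t(n)>d(t\res n)$ for all $n<|t|$. For $\MM$, take $d\in\omom$ unbounded over
$\La$, and require $t(n)>d(n)$ instead. A branch that failed to beat some
$f\in\La$ would lie on a finitely branching tree in $\La$. That branch, and
hence $d$, would then be bounded by a function in $\La$.
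\end{proof}

\section{{\sc Laver} measurability}\label{laver}

\begin{thm}[{\cite[Theorem 4.1]{BL99}}]\label{Lav}
The following are equivalent:
\begin{enumerate}
\item For every $a$ there is a dominating real over $\La$.
\item $\Dt(\LL)$
\item $\St(\LL)$
\end{enumerate}
\end{thm}

The role of the zero--one law is taken over by the next lemma. Comparison of
branches up to a shift also underlies an equivalence relation that
{\sc Zapletal} found in the study of canonization on {\sc Laver} trees; see
\cite{Dou12}.

\begin{lem}\label{interlace}
Given {\sc Laver} trees $T_0,T_1,\dots$ and $g\in\omom$, there are branches
$x_i\in[T_i]$ such that, for all $i$ and $j$,
\[ g(n)\leq x_i(n)<x_j(n+1)\quad\text{for almost all }n. \]
\end{lem}

\begin{proof}
Start $x_i$ with a node of $T_i$ that extends the stem and has length
$\ell_i\geq i$. At stage $n$, choose $x_i(n)$ for the finitely many $i$ with
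$\ell_i\leq n$. Take it above $g(n)$ and above all values chosen at earlier
stages.
\end{proof}

\begin{proof}[Proof of \ref{Lav}]
(i)$\Rightarrow$(iii) is \ref{game}, and (iii)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(i): Suppose there is no dominating real over $\La$. Fix an
arithmetical coding $c\mapsto f_c$ of $\omom$ by $2^\omega$, and put
\[ N_c=\{x:\exists k\,\exists^\infty n\ \ x(n)<f_c(n+k)\}. \]
The sets $N_c$ with $c\in\La$ cover $\omom$. By \ref{least} and (ii), for each
$i$ there is a {\sc Laver} tree $T_i$ on whose branches $c(x)(i)$ takes a
constant value $c^*(i)$. Apply \ref{interlace} with
$g(n)=\max\{f_{c^*}(m):m\leq 2n\}$.

Since $x_i(n)<x_j(n+1)$ for almost all $n$, any $N_c$ that contains $x_j$ also
contains $x_i$: increase $k$ by one. Hence all $c(x_i)$ are equal. Their common
value has $i$--th digit $c^*(i)$ for every $i$, so it is $c^*$, and
$x_0\in N_{c^*}$. But for every $k$ we have $x_0(n)\geq g(n)\geq f_{c^*}(n+k)$
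for almost all $n$, a contradiction.
\end{proof}

\section{{\sc Hechler} forcing}\label{hechler}

\begin{thm}[{\cite[Theorem 5.8]{BL99}}]\label{HD}
The following are equivalent:
\begin{enumerate}
\item $\Dt(\DD)$
\item For every $a$ there is a {\sc Hechler} real over $\La$.
\item $\St(\CC)$
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{ccc} gives (i)$\Leftrightarrow$(ii). It also shows that (iii) holds
iff the {\sc Cohen} reals over each $\La$ are comeager. What remains are
arguments of {\sc Truss} \cite{Tru77} and {\sc Miller} \cite{Mil81} (see also
\cite{BJ95}), in the standard topology.

(ii)$\Rightarrow$(iii): Let $x$ be {\sc Hechler} over $\La$, and let
$\nu:\omega\to\omega$ be recursive and take each value infinitely often. By
density, $c=\nu\circ x$ is {\sc Cohen} over $\La$. Let $y$ be dominating over
$\mathbf L[a,c]$, and let $Z$ be the set of $z$ such that, for infinitely many
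$n$, $z\res n\in n^n$ and $z$ agrees with $c$ on $[n,y(n))$. This is a dense
$G_\delta$--set.

Let $\mathcal A\in\La$ be a maximal antichain of $\CC$. The finitely many reals
$u\cup c\res[n,\omega)$ with $u\in n^n$ are {\sc Cohen} over $\La$, so each lies
in a member of $\mathcal A$. Let $h(n)$ be the greatest length of the stems of
these members. Then $h\in\mathbf L[a,c]$, so $h\leq^* y$, and therefore
$Z\subseteq\bigcup\mathcal A$. Thus all members of $Z$ are {\sc Cohen} over
$\La$.

(iii)$\Rightarrow$(ii): Let $W_0\supseteq W_1\supseteq\dots$ be dense open sets
whose intersection consists of {\sc Cohen} reals over $\La$. Choose $d(n)$ such
that every $s\in n^n$ has an extension $t$ with $[t]\subseteq W_n$ and all
values at most $d(n)$. Suppose that an increasing $f\in\La$ had $f(n)\geq d(n)$
for infinitely many $n$. We could then alternately pad a finite sequence with
zeros until it lies in $n^n$ for such an $n$, and extend it into $W_n$ as above.
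The result would be a {\sc Cohen} real over $\La$ bounded by $f$, which is
impossible. So $d$ is dominating over $\La$.

Now let $c$ be {\sc Cohen} over $\mathbf L[a,d]$, and let $\mathcal A\in\La$ be
a maximal antichain of $\DD$. For any $s$, the translate $d+[s]$ is a
{\sc Hechler} condition, so it meets some $[t,g]\in\mathcal A$, say in $d+z$. As
$g\leq^* d$, we have $d+[z\res m]\subseteq[t,g]$ for large $m$. So the
{\sc Cohen} conditions whose translate by $d$ is contained in a member of
$\mathcal A$ form a dense set in $\mathbf L[a,d]$. Hence
$d+c\in\bigcup\mathcal A$, and $d+c$ is {\sc Hechler} over $\La$.
\end{proof}

\begin{thm}[{\cite[Theorem 5.11]{BL99}}]\label{HS}
The following are equivalent:
\begin{enumerate}
\item $\St(\DD)$
\item For every $a$ the {\sc Hechler} reals over $\La$ are comeager in the
dominating topology.
\item $\aleph_1^{\La}<\aleph_1$ for every $a$.
\end{enumerate}
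\end{thm}

Let $I_0,I_1,\dots$ list the basic clopen subsets of $2^\omega$, recursively and
without repetition. Say that $x\in\omom$ {\it covers} $r\in2^\omega$ if
$r\in\bigcup_n I_{x(n)}$. The next lemma is the case of
\cite[Theorem 6.2]{LR95} in which the almost disjoint family consists of the
branches of the binary tree.

\begin{lem}\label{cover}
If $G$ is comeager in the dominating topology, then only countably many
$r\in2^\omega$ are covered by every $x\in G$.
\end{lem}

\begin{proof}
Let $U_k$ be dense open sets with $\bigcap_kU_k\subseteq G$. For a condition
$p=[s,f]$ and $k\in\omega$, let $W(p,k)$ be the set of $t\supsetneq s$ that are
stems of conditions contained in $p\cap U_k$. For each such $t$ fix one such
condition $q(p,k,t)$. Put
\[ F(p,k)=\bigcap_{t\in W(p,k)}\ \bigcup_{|s|\leq n<|t|}I_{t(n)}. \]

This set is closed, and we claim that it is countable. If not, it carries an
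atomless {\sc Borel} probability measure $\mu$. By {\sc K\"onig}'s lemma
$\mu(I_j)\to0$, so there is $g\geq f$ with $\mu(I_j)<2^{-n-1}$ whenever
$j\geq g(n)$. As $U_k$ is dense open, $[s,g]\cap U_k$ contains a condition with
a stem $t\supsetneq s$. Then $t\in W(p,k)$, and
\[ 1=\mu(F(p,k))\leq\sum_{|s|\leq n<|t|}\mu(I_{t(n)})<1, \]
a contradiction.

Let $Q$ be a countable set of conditions that contains $p_0=\omom$ and is closed
under the operations $p\mapsto q(p,k,t)$. Take any $r$ outside the countable set
$\bigcup\{F(p,k):p\in Q,\ k\in\omega\}$. Given $p_k\in Q$ with stem $s$, there
is $t\in W(p_k,k)$ with $r\notin I_{t(n)}$ for $|s|\leq n<|t|$. Put
$p_{k+1}=q(p_k,k,t)$. The union of the stems of the $p_k$ lies in
$\bigcap_kU_k\subseteq G$ and does not cover $r$.
\end{proof}

\begin{proof}[Proof of \ref{HS}]
(i)$\Leftrightarrow$(ii) is \ref{ccc}. Under (iii) each $\La$ has only countably
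many reals, which gives (ii).

(ii)$\Rightarrow$(iii): Every $r\in2^\omega$ lies in infinitely many $I_j$, so
the conditions whose stem takes a value $j$ with $r\in I_j$ are dense. Hence
every {\sc Hechler} real over $\La$ covers every $r\in2^\omega\cap\La$. By
\ref{cover}, $2^\omega\cap\La$ is countable, and so is $\aleph_1^{\La}$.
\end{proof}

\section{{\sc Miller} measurability}\label{miller}

\begin{thm}[{\cite[Theorem 6.1]{BL99}}]\label{Mil}
The following are equivalent:
\begin{enumerate}
\item For every $a$ there is an unbounded real over $\La$.
\item $\Dt(\MM)$
\item $\St(\MM)$
\end{enumerate}
\end{thm}

Let $\mathcal F$ be the set of strictly increasing $f\in\omom$ with $f(0)>0$.
For $f\in\mathcal F$ put $f^+(i)=f^{2i+2}(i)$, where the exponent denotes
iteration. Note that $f\leq f^+$.

\begin{lem}\label{iterate}
For every superperfect $T$ there is $h\in\omom$ such that, whenever
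$h\leq^* f\in\mathcal F$, some $x\in[T]$ satisfies $x\not\leq^* f$ and
$x\leq^* f^+$.
\end{lem}

\begin{proof}
Let $B_n$ be the finite set of splitting nodes of $T$ whose length and values
are below $n$. Choose $h(n)$ such that every $s\in B_n$ has a proper extension
$t\in B_{h(n)}$ with $t(|s|)\geq n$.

Given $f$, take $n_0$ so large that there is $s_0\in B_{n_0}$ and that
$h(n)\leq f(n)$ for all $n\geq n_0$. Put $n_{i+1}=f(f(n_i))$. Each
$s_i\in B_{n_i}\subseteq B_{f(n_i)}$ has a proper extension
$s_{i+1}\in B_{n_{i+1}}$ with $s_{i+1}(|s_i|)\geq f(n_i)>f(|s_i|)$. So
$x=\bigcup_i s_i$ satisfies $x\not\leq^* f$. Since $|s_{i+1}|>i$, we also have
$x(i)<n_{i+1}=f^{2i+2}(n_0)\leq f^+(i)$ for $i\geq n_0$.
\end{proof}

\begin{proof}[Proof of \ref{Mil}]
(i)$\Rightarrow$(iii) is \ref{game}, and (iii)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(i): Suppose there is no unbounded real over $\La$. For
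$\alpha<\aleph_1^{\La}$, let $f_\alpha$ be the $<_a$--least member of
$\mathcal F\cap\La$ that eventually dominates the $\alpha$--th real of $\La$ and
all $f_\beta^+$ with $\beta<\alpha$. For every $x\in\omom$ there is then a least
ordinal $\rho(x)$ with $x\leq^* f_{\rho(x)}$.

As in \cite{BL99}, we divide the reals according to the parity of $\rho(x)$.
Since $<_a$ is good, ``$z$ codes an initial segment of the sequence
$\langle f_\alpha\rangle$'' is $\Sigma^1_2(a)$. Thus both parts are
$\Sigma^1_2(a)$, and hence $\Dt$.

Let $T$ be superperfect and $h$ as in \ref{iterate}. For every
$\alpha\geq\rho(h)$ the lemma gives $x\in[T]$ with $x\not\leq^* f_\alpha$ and
$x\leq^* f_\alpha^+\leq^* f_{\alpha+1}$, that is, with $\rho(x)=\alpha+1$. So
$[T]$ meets both parts, and neither is $\MM$--measurable.
\end{proof}

\section{Summary}\label{summary}

The table lists, for each statement, the equivalent condition on all models
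$\La$ and the results used to derive that condition.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|}
\hline
Statement & Condition, for every $a$ & Derived from\\ \hline\hline
$\Dt(\DD)$, $\St(\CC)$ & a {\sc Hechler} real over $\La$ & \ref{ccc}, \ref{HD}\\ \hline
$\St(\DD)$ & $\aleph_1^{\La}<\aleph_1$ & \ref{ccc}, \ref{cover}\\ \hline
$\Dt(\LL)$, $\St(\LL)$ & a dominating real over $\La$ & \ref{least}, \ref{interlace}\\ \hline
$\Dt(\MM)$, $\St(\MM)$ & an unbounded real over $\La$ & \ref{iterate}\\ \hline
\end{tabular}
\end{center}
The one further characterization in \cite{BL99}, for {\sc Sacks} forcing, is
obtained there directly from classical results, and we have nothing to add to
it. The implications for arbitrary pointclasses in \cite[\S3]{BL99} and the
theorem of \cite{LR95} for arbitrary almost disjoint families are neither used
nor reproved here.

\end{document}
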